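# Exact magnetic field and innermost stable orbits around a self-dual black hole in Loop Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Maxwell equations exactly for an asymptotically uniform magnetic field around the self-dual black hole of Loop Quantum Gravity (LQG). The potential is a Heun function, regular at the horizon for every value $0<P<1$ of the polymeric function. With this field we prove that a charged particle has a unique innermost stable circular orbit (ISCO) for every field strength and either sense of rotation. At fixed ADM mass the ISCO shrinks with $P$ on $0\le P\le1/5$. At fixed Keplerian mass, the mass that distant orbits measure, it instead grows on the whole range $0\le P<1$. We also derive a sum rule, valid for general static spherical black holes, for an ISCO shift linear in the field. The shift vanishes for Schwarzschild and is missed by the Wald potential. For the self-dual black hole it moves the charged ISCO outside the neutral one in an explicit window of couplings. The ISCO of every aligned magnetic dipole exceeds that of a charge exactly when the charge's coupling lies outside this window. Finally, the thin-disk efficiency strictly decreases with $P$.

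## 1. Introduction

Spacetime singularities are a standard reason to look beyond general relativity, and LQG supplies effective black hole metrics without them. One of the most studied is Modesto's self-dual metric [1]. At astrophysical masses its departure from Schwarzschild depends on one number, the polymeric function $P$. Solar System data and the S2 star constrain $P$ [2–4], and thin disks in this geometry have been imaged numerically [4].

External magnetic fields are usually described by Wald's solution [5]. Around a Schwarzschild black hole this field moves the ISCO of a charge inward for both senses of rotation [6,7]. Wald's construction requires a Ricci-flat background. Azreg-Aïnou [8] found the corrected potential for metrics of Reissner–Nordström type. Recent studies of other backgrounds either keep the Wald potential and accept an effective current [9] or return to the radial Maxwell equation [10].

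The closest work is that of Uktamov et al. [11]. They obtained a hypergeometric potential for the self-dual black hole from an equation truncated at first order in $P$, and computed ISCOs at selected parameter values. They concluded that $P$ shrinks the ISCO, and that dipoles have a larger ISCO than charges. Their potential contains a function ${}_2F_1(a,a+3;2a+3;\cdot)$ that diverges logarithmically at $r=2M(1+2P)/(1+4P)$, just outside the horizon. It is therefore not the regular Maxwell field.

Here we construct the regular field with no expansion in $P$. For charges, we prove the shrinking reported in [11] for all couplings, and show that it reverses when the Keplerian mass is held fixed. We also find the exact range of validity of the ordering of dipoles and charges.

Section 2 gives the field. Sections 3 and 4 treat dipoles and charges, Section 5 the disk efficiency, and Section 6 concludes. The appendices contain the solution of the field equation and the longer estimates. We set $G=c=1$ and use signature $(-,+,+,+)$.

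## 2. The self-dual black hole in an asymptotically uniform magnetic field

Consider first any asymptotically flat metric

$$ds^2=-A\,dt^2+\frac{dr^2}{B}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\tag{1}$$

where $A(r)$ and $B(r)$ are smooth, positive for $r>r_+$, and have simple zeros at $r_+$. Put $w=\sqrt{AB}$ and $D=r\,d/dr$. For $A_\phi=\frac12B_0\Psi(r)\sin^2\theta$, the source-free Maxwell equations become

$$(w\Psi')'=\frac{2w}{r^2B}\Psi .\tag{2}$$

We want the solution that is regular at $r_+$ and has $\Psi/r^2\to1$. By (2) it is positive and increasing. We measure its departure from Wald's $\Psi=r^2$ by

$$\chi=\frac{r\Psi''}{\Psi'}-1,\qquad \kappa=1+\chi .\tag{3}$$

The Ricci component $\mathcal R=R^\phi{}_\phi$ satisfies $r^2\mathcal R=1-B-rBw'/w$, so (2) reads

$$2\Psi=r\Psi'\,(1-r^2\mathcal R+B\chi).\tag{4}$$

Differentiate (4), multiply by $rw$, and use $(rw)'=w(1-r^2\mathcal R)/B$. The result is a total derivative, which integrates to

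$$r^2Bw\,\Psi'\chi=\int_{r_+}^{r}w\,\Psi'\,(r^4\mathcal R)'\,dr .\tag{5}$$

Circular geodesics are described by

$$K=\tfrac12D\ln A,\qquad S=2-2K+D\ln K .\tag{6}$$

They exist where $0<K<1$, have squared speed $K$, and are stable where $S>0$.

As in [11], we neglect the Planckian minimal area. The self-dual metric is then

$$A=(1+u)^2f,\qquad B=\frac{f}{(1+u)^2},\qquad f=\Big(1-\frac{r_+}r\Big)\Big(1-\frac{r_-}r\Big),\qquad u=\frac{r_*}{r},\tag{7}$$

with $r_+=2M/(1+P)^2$, $r_*=Pr_+$ and $r_-=P^2r_+$. Here $M$ is the ADM mass. However, $A=1-2M_K/r+\dots$, so distant orbits measure the Keplerian mass

$$M_K=M-2r_*=M\,\frac{(1-P)^2}{(1+P)^2}.\tag{8}$$

This mismatch is known from weak-field tests [2,3]. We use the variables

$$x=\frac{2M_K}r,\qquad \tau=\frac{1-u}{1+u},\qquad e=1-\tau,\qquad z=\frac{1-u^2}{f}.\tag{9}$$

Then $w=f=(1-u)^2-x=(1+u)^2-2M/r$, and

$$D\tau=\tfrac12(1-\tau^2),\qquad D\ln f=z-1,\qquad D\ln B=z-\tau,\qquad r^2\mathcal R=e,\tag{10}$$

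$$Y\equiv2K=z-1-e=\zeta+Y_0,\qquad \zeta=\frac{x}{\tau f},\qquad Y_0=\frac{e^2}{\tau},\qquad \rho\equiv\frac{Y_0}{Y}.\tag{11}$$

Let $\delta_1=r_*\partial/\partial r_*$ at fixed $r,M_K$, and $\delta_2=M_K\partial/\partial M_K$ at fixed $r,r_*$. Both commute with $D$, and $D=-\delta_1-\delta_2$ on dimensionless functions. We have $\delta_2\tau=0$ and

$$\delta_1\tau=-\frac{1-\tau^2}2,\quad \delta_1\ln Y_0=\frac{(1+\tau)^2}{2\tau}\ge2,\quad \delta_1\ln\zeta=e\Big(\zeta+\frac{3+\tau}{2\tau}\Big)\ge2e,\quad \delta_2\ln\zeta=1+\tau\zeta .\tag{12}$$

Hence $-DY=\zeta(\zeta+\frac32Y_0+3-2\tau)+Y_0(2+\frac12Y_0)>0$, and

$$S=(2\tau-1)(1-\rho)-\tfrac12\zeta-\tfrac32Y<1-\tfrac32Y .\tag{13}$$

In particular, $S\ge0$ forces $\tau>1/2$ and $K<1/3$. Appendix B.1 shows that

$$DS\ge-\tfrac32DY\ge3Y_0 .\tag{14}$$

So $K$ decreases from $\infty$ to $0$, and $S$ increases from $-\infty$ to $1$. The photon sphere $K=1$ and the neutral ISCO $r_0$, defined by $S=0$, are therefore unique.

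**Theorem 1.** *For $0<P<1$, the regular solution of (2) with $\Psi/r^2\to1$ is*

$$\Psi=r^{\sigma}(r-r_-)^{2-\sigma}\,\frac{H(\xi)}{H(1)},\qquad \xi=\frac{r-r_+}{r-r_-},\qquad \sigma=\frac{3+\sqrt{17}}2 .\tag{15}$$

*Here $H=\sum_jc_j\xi^j$ is a Heun function with $c_{-1}=0$, $c_0=1$ and*

$$(j+1)^2c_{j+1}=\Big[j(j-2)+4P+P^2\big(j(j+2\sigma-2)+2+\sigma\big)\Big]c_j-P^2(j+\sigma-3)^2c_{j-1}.$$

*The series converges absolutely on $0\le\xi\le1$. For $r>r_+$,*

$$\chi_-\equiv\frac e{2\tau}<\chi<\frac{e(3-\tau)}{4\tau}\equiv\chi_+,\qquad (1-u)\sqrt{1-u^2}<\frac{\Psi'}{2r}<1-u,\qquad r\Psi'>2\Psi,\tag{16}$$

$$0<\delta_1\chi,\ \delta_2\chi<-D\chi<\chi(1+e+\chi)<\frac{3e}{4\tau^2}.\tag{17}$$

The proof is in Appendix A. To first order, $\Psi=r^2-4PM(r+M)+O(P^2)$. The flux through a horizon hemisphere is $\pi B_0\Psi(r_+)$, and (4) and (16) give

$$\frac{(1-P)^2}{1+P}\sqrt{1-P^2}<\frac{\Psi(r_+)}{r_+^2}<\frac{(1-P)^2}{1+P}.\tag{18}$$

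The black hole thus captures less flux than the Wald value, and expels it completely as $P\to1$.

## 3. Particles with a magnetic dipole moment

We adopt the model used in [11], which follows de Felice and Sorge [12]. A dipole $\mu$ of mass $m$, aligned with the field, has equatorial potential

$$V=A\Big(1+\frac{l^2}{r^2}-\beta\mathcal B\Big),\qquad \beta=\frac{\mu B_0}{m}>0,\qquad \mathcal B=\frac{\sqrt B\,\Psi'}{2r}.\tag{19}$$

Let $r_d$ be the infimum of the radii of radially stable circular orbits.

**Theorem 2.** *Let $\beta_\infty=\dfrac{2(1-P)^2}{3(1+P^2)}$.*

*(a) For $0<\beta<\beta_\infty$, stable orbits exist and $r_d>r_0$. Moreover $r_d\to r_0$ as $\beta\to0$. For $\beta>\beta_\infty$ there are no circular orbits at large radius.*

*(b) Fix $0<\beta<2/3$ and work to first order in $P$. At fixed $M_K$, $r_d$ grows with $P$. At fixed $M$, it shrinks for $\beta<\beta_*$ and grows for $\beta>\beta_*$, where $\beta_*\approx0.497$.*

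*Proof.* (a) By (10), $D\ln\mathcal B=Y/2+e+\chi$. On a circular orbit we then find

$$l^2=\frac{r^2K(1-\beta\Theta)}{1-K},\qquad D^2V=2AK\Big[\frac{S(1-\beta\Theta)}{1-K}-\beta D\Theta\Big],\qquad \Theta=\mathcal B\Big(\frac32+\frac{e+\chi}{Y}\Big).\tag{20}$$

Equations (6) and (13) give $-D\ln Y>1+Y/2$. Also $D\ln e>-1$, and $D\ln\chi>-(1+e+\chi)$ by (17). So $\mathcal B$, $\mathcal Be/Y$ and $\mathcal B\chi/Y$ all increase, and $D\Theta>0$. At infinity $\Theta\to\frac32+3u/x=1/\beta_\infty$.

For $\beta<\beta_\infty$, circular orbits therefore exist exactly where $K<1$, and they are strictly unstable where $S\le0$. Stable orbits exist because $l^2\to\infty$ as $r\to\infty$. Any given $r>r_0$ is stable for small $\beta$. For $\beta>\beta_\infty$, $l^2$ is negative at large $r$.

(b) Put $y=1-f=2M(1-2P)/r+O(P^2)$. By (16), with $n$ proportional to $l^2$,

$$V=(1+2Py)(1-y)(1+ny^2)-\beta(1-y)^{3/2}+O(P^2).$$

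Eliminating $n$ from $V_y=V_{yy}=0$ gives

$$\beta=\frac{8\sqrt{1-y}\,(1-3y)}{3N}\Big[1-\frac{2PC}{N}\Big]+O(P^2),\tag{21}$$

where $N=4-14y+9y^2$ and $C=4-14y+18y^2-7y^3$. At $P=0$,

$$\frac{d\ln\beta}{dy}=-\frac{y(2-3y)(7-9y)}{2(1-y)(1-3y)N}<0\qquad(0<y<\tfrac13).$$

Each $\beta\in(0,2/3)$ thus has one simple marginal orbit, which persists for small $P$. Implicit differentiation shows that $d\ln r_d/dP$ equals $\Phi-2$ at fixed $M$ and $\Phi+2$ at fixed $M_K$, where

$$\Phi=\frac{4(1-y)(1-3y)\,C}{y^2(2-3y)(7-9y)} .$$

The factors $1-y$, $(1-3y)/(2-3y)$, $C$ and $1/[y^2(7-9y)]$ are positive and decreasing. Hence $\Phi$ falls from $\infty$ to $0$ and equals $2$ exactly once, at $y\approx0.269$. Equation (21) then gives $\beta_*$. ∎

## 4. Electrically charged particles

Orient $\phi$ along the motion and put $b=qB_0/2m$. The Lorentz force points outward for $b>0$ and inward for $b<0$. The orbits tabulated in [11] have $b=-\beta_E/2M<0$. The equatorial potential is

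$$V=A(1+p^2),\qquad p=r\dot\phi=\frac{l-b\Psi}{r}>0 .$$

### 4.1 Stability in a general static background

Let $v^2=p^2/(1+p^2)$ and $\eta=K/v^2>K$. At fixed $l$ we have $D\ln V=2v^2(\eta-1-b\Psi'/p)$. Circular orbits therefore obey

$$b\Psi'=G(\eta)\equiv(\eta-1)\sqrt{\frac K{\eta-K}} .\tag{22}$$

On such an orbit, still at fixed $l$,

$$Dp=-\eta p,\qquad D\eta=\eta(S-2+2\eta),\qquad D(b\Psi'/p)=(\eta-1)(\eta+\kappa).$$

It follows that

$$\frac{D^2V}{V}=2K\Sigma,\qquad \Sigma=S+\frac{(\eta-1)(\eta-\kappa)}{\eta}\ \ge\ S-(\sqrt\kappa-1)^2 .\tag{23}$$

The marginal orbits are thus explicit. At each $r$ one solves the quadratic $\Sigma=0$ for $\eta>K$. Then $b$ follows from (22), and the energy is $\mathcal E^2=A\eta/(\eta-K)$.

Suppose the metric (1) has a neutral marginal orbit $r_0$ with $0<K<1$ and $S'>0$. At $b=0$ we have $\eta=1$, $\partial_b\eta=\Psi'/p$ and $\partial_\eta\Sigma=-\chi$. The implicit function theorem and (5) give a sum rule for the charged marginal radius $r_c$:

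$$\frac{dr_c}{db}\bigg|_{b=0}=\left[\frac{\sqrt{(1-K)/K}}{r^2Bw\,S'}\right]_{r_0}\int_{r_+}^{r_0}w\,\Psi'\,(r^4\mathcal R)'\,dr .\tag{24}$$

Whenever the integral is nonzero, a weak field of one orientation moves the ISCO *outward*. There are three basic cases.

- If $r^4\mathcal R$ is constant, as for Schwarzschild and Reissner–Nordström, then $\chi=0$ and $\Sigma\ge S$. The field can only stabilize orbits.
- If $r^4\mathcal R$ increases, a weak outward force enlarges the ISCO. This is the self-dual case, where $r^4\mathcal R=2r_*r^2/(r+r_*)$.
- If $r^4\mathcal R$ decreases, a weak inward force enlarges it. An example is the quantum Oppenheimer–Snyder black hole of [9] with $\alpha>0$, where $r^4\mathcal R=3\alpha M^2/r^2$.

Imposing the Wald potential sets $\chi=0$ and removes the effect.

### 4.2 The self-dual black hole

**Theorem 3.** *Let $0<P<1$.*

*(a) For each real $b$ there is exactly one marginally stable circular orbit, at a radius $r_c(b,P)$. Each $r>r_c$ carries exactly one radially stable circular orbit, and no $r<r_c$ carries any. These orbits are also vertically stable.*

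*(b) As a function of $b$, $r_c$ increases strictly up to a single maximum at some $b_*>0$ and then decreases strictly. It exceeds $r_0$ exactly when*

$$0<b<b_1\equiv\left[\frac{\chi}{\Psi'}\sqrt{\frac{K}{1+\chi-K}}\,\right]_{r_0}.\tag{25}$$

*(c) At fixed $b$ and $M_K$, $r_c$ increases strictly with $P$ on $[0,1)$.*

*(d) At fixed $b$ and $M$, $r_c$ decreases strictly with $P$ on $[0,1/5]$.*

*Proof.* (a) The derivative $G_\eta$ has the sign of $\eta+1-2K$. Call the orbits with $\eta+1-2K>0$ the main branch. Any other orbit has $1<\eta\le2K-1$, so

$$\Sigma<S+\eta-1\le D\ln K<0,$$

and it is unstable.

For $K<1$, $G$ increases from $-\infty$ to $\infty$. For $K\ge1$, its main branch covers the values above $2\sqrt{K(K-1)}$. Since $K$ decreases and $\Psi'$ increases, the main branch at fixed $b$ is a smooth graph $\eta(r)$ over a half-line. For $b\le0$ it starts at the photon sphere, where $\eta\to1$ and $\Sigma\to D\ln K<0$. For $b>0$ it starts where $\eta=2K-1$, and there too $\Sigma<0$. At large $r$, (23) gives $\Sigma>0$. It remains to show that $D\Sigma>0$ at each zero of $\Sigma$.

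Any variation $\delta$ at fixed $b$ satisfies, by (22) and (23),

$$(\eta+1-2K)\,\delta\eta=(\eta-1)\big[2(\eta-K)\,\delta\ln\Psi'-\eta\,\delta\ln K\big],\tag{26}$$

$$\delta\Sigma=\frac{\eta^2-\kappa}{\eta^2}\,\delta\eta+\frac{1-\eta}{\eta}\,\delta\chi+\delta S .\tag{27}$$

Take $\delta=D$ at a zero of $\Sigma$. Then (26) reduces to $D\eta=(\eta-1)(\eta+\kappa)$, and

$$D\Sigma=DS+\frac{\eta-1}{\eta}J,\qquad J=(\eta^2-\kappa)\Big(1+\frac\kappa\eta\Big)-D\chi .$$

We distinguish three ranges, which are used again in Appendix B.

**I.** If $\eta\ge\sqrt\kappa$, then $J>0$ by (17), so $D\Sigma>0$.

**II.** If $1<\eta<\sqrt\kappa$, then $S>0$, so $\tau>1/2$ and $K<1/3$. By (16), $\chi<5/8$ and $\chi^2<Y_0$. Hence

$$(\eta-1)(\kappa-\eta^2)\le\tfrac12(\eta^2-1)(\kappa-\eta^2)\le\tfrac18\chi^2<\tfrac18Y_0 .\tag{28}$$

With (14) this gives $D\Sigma>3Y_0-(2+\chi)Y_0/8>0$.

**III.** If $\eta\le1$, then $J\le-\chi(2+\chi)-D\chi<0$ by (17), so $D\Sigma\ge DS>0$.

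The zero is therefore unique and simple, and $r_c$ is smooth in the parameters. The argument also applies at $P=0$, where range II is empty.

Off the equator, $p$ is replaced by $(l-b\Psi\sin^2\theta)/(r\sin\theta)$. This gives $V_{\theta\theta}=2Ap(rp+2b\Psi)/r$ at $\theta=\pi/2$, which is positive for $b\ge0$. For $b<0$, (16) and (22) give $2|b|\Psi<|b|r\Psi'=rp(1-\eta)<rp$, so it is again positive.

(b) Since $\partial_b\eta>0$, the derivative $\partial_br_c$ has the sign of $\kappa-\eta^2$. It vanishes only if $\eta=\sqrt\kappa$ and $S=(\sqrt\kappa-1)^2$. By (14) and (17), $S-(\sqrt\kappa-1)^2$ increases strictly from $-\infty$ to $1$, so it has one zero $r_{\max}$. Equation (22) then gives a single critical coupling $b_*>0$. By (23), $r_c\le r_{\max}$, so this critical point is the maximum. Finally, $r_c=r_0$ holds exactly when $\eta\in\{1,\kappa\}$ at $r_0$, that is, for $b\in\{0,b_1\}$.

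(c), (d) At either fixed mass, $r_*$ increases with $P$. Since $D\Sigma>0$, it suffices to know the sign of $\partial\Sigma/\partial r_*$ at the marginal orbit. Appendix B.2 shows that it is negative at fixed $M_K$. Appendix B.3 shows that it is positive at fixed $M$ for $P\le1/5$. ∎

Theorems 2(a) and 3(b) together settle the comparison made in [11].

**Corollary.** *Let $0<P<1$. The inequality $r_d>r_c$ holds for all $0<\beta<\beta_\infty$ if and only if $b\le0$ or $b\ge b_1$.*

The exceptional window is narrow. For small $P$, at leading order,

$$\frac{dr_c}{db}\bigg|_{0}=16\sqrt3\,PM^2,\qquad b_1=2b_*=\frac{P}{36\sqrt3\,M},\qquad r_{\max}-r_0=\frac{MP^2}{9}.$$

The dependence on the choice of mass is a first-order effect:

$$r_0=6M(1-2P)+O(P^2)=6M_K(1+2P)+O(P^2).$$

For example, the radius $5.003M$ listed in [11] for $P=0.1$ equals $7.47M_K$.

The interval in (d) covers all values tabulated in [11] and the bounds found in [4]. It cannot be extended to $[0,1)$. As $P\to1$ at fixed $M$ and $r$, we have $\zeta\to0$ and $S\to-\frac32Y_0<0$, so $r_0/M\to\infty$.

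## 5. Efficiency of the accretion disk

A neutral Novikov–Thorne disk [13] has efficiency $1-\mathcal E(r_0)$, where $\mathcal E^2=A/(1-K)$. This number does not depend on which mass is held fixed.

**Proposition.** *The efficiency decreases strictly with $P$ on $[0,1)$.*

*Proof.* The derivative $D\ln\mathcal E^2=KS/(1-K)$ vanishes at $r_0$, so the displacement of the ISCO does not contribute. At fixed $r_*$, raising $P$ lowers $M_K$. Using $\partial_xf=-1$ and $\partial_xY=z/f$, we get

$$\delta_2\ln\mathcal E^2=\frac{x\,(2Y-\tau)}{f\,(2-Y)} .$$

At $S=0$ we have $\tau>1/2$, and (13) gives

$$2Y-\tau=-e+\frac{e^2}{2\tau}-(2\tau-1)\rho<0 .$$

Hence $\mathcal E(r_0)$ increases with $P$. ∎

At small $P$ this yields $\mathcal E(r_0)=\frac{2\sqrt2}{3}(1+P/9)+O(P^2)$, in agreement with the table in [11]. The higher peak flux found at fixed $M$ in [4,11] therefore comes with a lower total luminosity at the same accretion rate.

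## 6. Conclusions

We obtained the regular, asymptotically uniform magnetic field of the self-dual black hole exactly, with elementary bounds on the field and on its horizon flux. For charges, the ISCO is unique at every coupling. It shrinks with $P$ at fixed ADM mass for $P\le1/5$, and grows for all $P$ at fixed Keplerian mass. When the mass is inferred from distant orbits, the prediction of the model is thus a larger ISCO than in Schwarzschild.

The sum rule (24) shows that a weak magnetic field can destabilize circular orbits around a non-vacuum black hole. In the self-dual case this determines exactly when the ordering of dipole and charged ISCOs fails.

These results assume a minimally coupled test field and neglect the minimal area. For dipoles we treated only radial stability in the model (19), and Theorem 2(b) is a first-order statement in $P$.

## Appendix A. Solution of the field equation

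**A.1. Heun form.** In the Jaffé-type variable $\xi$, Eq. (2) becomes

$$\frac{d}{d\xi}\left[\frac{\xi(1-\xi)^2}{(1-P^2\xi)^2}\frac{d\Psi}{d\xi}\right]=\frac{2(1+P)^2(1-P\xi)^2}{(1-P^2\xi)^4}\,\Psi .$$

This equation is Fuchsian. Its exponents at $\xi=0,1,P^{-2},\infty$ are $(0,0)$, $(-2,1)$, $(\sigma,3-\sigma)$ and $(0,0)$. The regular solution at $\xi=0$ is unique up to scale and has $\Psi_\xi/\Psi=2(1+P)^2$ there.

Setting $\Psi\propto(1-\xi)^{-2}(1-P^2\xi)^\sigma H$ gives, in the notation of [14],

$$H=H\ell\big(P^{-2},\,4/P+2+\sigma;\ \sigma-2,\ \sigma-2,\ 1,\ -2;\ \xi\big).$$

The recurrence in Theorem 1 is the standard one for this function [14, §31.3]. The only possible singularity of $H$ in $|\xi|\le1$ is at $\xi=1$, with exponents $0$ and $3$. Darboux's method then gives $c_j=O(j^{-4})$. Since $\Psi$ increases, it is not the solution that decays at infinity, so $H(1)>0$. This proves (15).

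**A.2. Bounds.** Differentiating (5) and using (10) gives

$$\mathcal N[\chi]\equiv D\chi+\chi(1+e+\chi)-2z(\chi_+-\chi)=0 .\tag{A1}$$

We use the following sign principle. Suppose $Dy+(2z+a)y=j$, where $y$ and $a$ are bounded near $r_+$ and $j$ has a strict sign. Then $y$ has the same sign. Indeed, $2z=D\ln(r^2f^2)$, so the integrating factor vanishes at the horizon.

The differences $y=\chi-\chi_\pm$ satisfy such equations with $j=-\mathcal N[\chi_\pm]$. Direct substitution gives

$$\mathcal N[\chi_-]=e\chi_-(1-z)<0,\qquad \mathcal N[\chi_+]=\frac{e^2(3+6\tau-5\tau^2)}{16\tau^2}>0 .$$

Hence $\chi_-<\chi<\chi_+$. In terms of $u$, these bounds are $u/(1-u)$ and $u(1+2u)/(1-u^2)$. Inserting them in

$$\ln\frac{\Psi'}{2r}=-\int_r^\infty\chi\,\frac{dr}{r}\tag{A2}$$

gives the bounds on $\Psi'$. The function $r\Psi'-2\Psi$ is positive at $r_+$ by (4), and its derivative is $\chi\Psi'>0$. This proves (16).

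Next apply $\delta=\delta_1$ or $\delta_2$ to (A1):

$$D\delta\chi+(2z+1+e+2\chi)\,\delta\chi=2(\chi_+-\chi)\,\delta z-\Big[\frac{z(3-\tau^2)}{2\tau^2}-\chi\Big]\delta\tau .$$

Since $z=\zeta+1/\tau$, Eq. (12) gives $\delta z>0$ and $\delta\tau\le0$. The bracket exceeds $\tau^{-2}-\chi_+>0$. Also, $\delta\chi$ is bounded at $r_+$, because $\chi$ is analytic there in $r$ and the parameters. The sign principle gives $\delta_1\chi>0$ and $\delta_2\chi>0$, and their sum is $-D\chi$. Finally, (A1) gives

$$-D\chi<\chi(1+e+\chi)<\frac{e\,(9+9\tau-13\tau^2+3\tau^3)}{16\tau^2}<\frac{3e}{4\tau^2}.$$

This proves (17). Combining (17) with (A2) also gives

$$-\chi<\delta_i\ln\Psi'<0\qquad(i=1,2).\tag{A3}$$

## Appendix B. Monotonicity estimates

**B.1. The function $S$.** For $\delta=\delta_1$ or $\delta=-D$, Eqs. (12) and (13) give

$$\delta S+\tfrac32\delta Y=-(1-\tau^2)(1-\rho)+(2\tau-1)\rho(1-\rho)(k\zeta+\nu)-\tfrac12\delta\zeta .$$

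Here $k=e$ and $\nu=(1-2\tau-\tau^2)/\tau$ for $\delta_1$, while $k=1$ and $\nu=(1-\tau-\tau^2)/\tau$ for $-D$.

In both cases $\delta\zeta\ge k\zeta$. The term containing $k\zeta$ is at most $k\zeta/4$, so the last term absorbs it. Both functions $\nu$ decrease in $\tau$, have $|\nu|=1/2$ at $\tau=1/2$, and are negative for $\tau\ge2/3$. For $\tau\le2/3$ it follows that $(2\tau-1)\nu\le\frac12<1-\tau^2$. Therefore

$$\delta S\le-\tfrac32\delta Y\ \text{ always},\qquad \delta S\le-\tfrac32\delta Y-(1-\tau^2)(1-\rho)\ \text{ for }\tau\ge\tfrac23 .\tag{B1}$$

With $\delta=-D$ this proves (14).

**B.2. Fixed Keplerian mass.** Combining (26) and (27) gives

$$\delta\Sigma=Tg+\frac{1-\eta}{\eta}\delta\chi+\delta S,\tag{B2}$$

$$T=\frac{(\eta-1)(\eta^2-\kappa)}{\eta(\eta+1-2K)},\qquad g=2(1-v^2)\,\delta\ln\Psi'-\delta\ln K .$$

At a marginal orbit, $T$ obeys the following bounds.

- In range I, $T\ge0$.
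- In range II, $0<-T<Y_0/10$, by (28) and $K<1/3$.
- In range III, $T\ge(1-\eta)^2/\eta$. If also $\tau\ge1/2$, then $(1-\eta)^2/\eta\le-S\le4K<4\eta$, so $\eta>1/3$.

Take $\delta=\delta_1$ and put

$$\lambda=\delta_1\ln K=(1-\rho)\,\delta_1\ln\zeta+\rho\,\delta_1\ln Y_0>0 .$$

By (A3), $\lambda<-g<\lambda+2\chi$. By (B1), $\delta_1S\le-\frac32Y\lambda$.

In range I, no term of (B2) is positive and the last is negative.

In range II, (12) gives $\delta_1\ln\zeta>2\chi_+$ and $\delta_1\ln Y_0\ge2>2\chi$, so $\lambda>2\chi$. Then $Tg<Y_0\lambda/5<|\delta_1S|$, and the middle term is negative.

In range III, maximizing over $1-\eta$ in the numerators gives

$$\delta_1\Sigma\le-\frac{(1-\eta)^2}{\eta}\lambda+\frac{1-\eta}{\eta}\delta_1\chi-|\delta_1S|\le\frac{(\delta_1\chi)^2}{4\eta\lambda}-|\delta_1S| .$$

By (17), it suffices to show $4\eta\lambda|\delta_1S|>(3e/4\tau^2)^2$.

For $\tau\le2/3$, we use $\eta>Y/2$ and $e(1+\tau)^2\ge25/27$:

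$$4\eta\lambda|\delta_1S|>3(\delta_1Y_0)^2\ge3\Big(\frac{25e}{54\tau^2}\Big)^2>\Big(\frac{3e}{4\tau^2}\Big)^2 .$$

For $\tau\ge2/3$, Eqs. (12) and (B1) give

$$\lambda\ge2e(1-\rho)+2\rho,\qquad |\delta_1S|\ge\tfrac53e(1-\rho)+3e^2\rho .$$

The Cauchy–Schwarz inequality yields $\lambda|\delta_1S|\ge\frac{10}3e^2$. Since $\eta>1/3$,

$$4\eta\lambda|\delta_1S|>\tfrac{40}9e^2>\big(\tfrac{27}{16}e\big)^2\ge\Big(\frac{3e}{4\tau^2}\Big)^2 .$$

Thus $\delta_1\Sigma<0$ in all three ranges.

**B.3. Fixed ADM mass.** Now $\delta=\delta_1-(4u/x)\delta_2$. For $P\le1/5$ we have $4u/x=4P/(1-P)^2\le5/4$ and $\tau>2/3$.

Put $\omega=e/\tau$. Then $\chi<7\omega/12<7/24$, and (17) and (A3) give

$$-\tfrac{45}{32}\omega<\delta\chi<\tfrac98\omega,\qquad 2|\delta\ln\Psi'|<\tfrac52\chi<\tfrac32\omega .\tag{B3}$$

From $f=(1+u)^2-2M/r$ we obtain

$$\Lambda\equiv-\delta Y=\omega z^2+\tfrac12zY_0+\tfrac12(1-\tau^2).$$

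Since $\Lambda/Y>\omega z^2/(z-1)\ge4\omega$, it follows that $\frac52\omega<g<2\Lambda/Y$. Also, by (11),

$$\rho<\frac{Y_0}{\zeta}=\frac{4u}{x}\frac{uf}{(1+u)^2}<\frac58e,\qquad \frac\rho Y<\frac{Y_0}{\zeta^2}<\frac{4u^2}{x^2}<\frac25 .$$

Write (13) as $S=(2\tau-1)(1-\rho)-2Y+Y_0/2$. Using $(2\tau-1)\,\delta\ln Y_0\le2$, we find

$$\delta S>\tfrac85\Lambda-(1-\tau^2)-\tfrac54e>\tfrac1{10}\Lambda+\omega\big(\tfrac32z^2-\tfrac74\big).$$

At a marginal orbit, (23) gives $S\le\chi^2/4<49/2304$. Therefore

$$2z=3-(1-2e)\rho+\tfrac12Y_0-S>3-\tfrac5{64}-\tfrac{49}{2304}>2.9,$$

and so $\delta S>\frac1{10}\Lambda+\frac75\omega$.

By (B3) and the bounds on $T$, the first two terms of (B2) together exceed:

- $-\frac98\omega$ in range I;
- $-\frac15\rho\Lambda-\frac98\omega>-\frac1{24}\Lambda-\frac98\omega$ in range II;
- $-\frac{\omega}{10\eta}\left(\frac{45}{32}\right)^2>-\frac35\omega$ in range III.

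Hence $\delta\Sigma>0$ in every case, which completes the proof of Theorem 3.
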